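\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}

\begin{document}

\title[Removable Sets]{Removable sets for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the closed sets that are removable for $C^1$ Alexandrov solutions to
$$\det D^2u=f,\qquad 0<\lambda\le f\le\Lambda,$$
in $\R^n$. They are exactly the sets that can be covered by countably many graphs of differences of convex functions. In particular, a $C^{1,\beta}$ hypersurface with $\beta<1$, or a set of Hausdorff dimension zero, need not be removable. We prove the corresponding characterization in every codimension. We also show that $\Hm^{n\alpha}$-null sets are removable for $C^{1,\alpha}$ solutions, and that this is optimal.
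\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex domain, and let $E\subset\Omega$ be relatively closed. We consider Alexandrov solutions (see Section \ref{Prelims}) to
\begin{equation}\label{MA}
\det D^2u=f,\qquad 0<\lambda\le f\le\Lambda,
\end{equation}
with $f$ measurable. We call $E$ \emph{removable} for a class of functions on $\Omega$ if every member of the class that solves \eqref{MA} in $\Omega\setminus E$ solves it in $\Omega$. The purpose of this paper is to determine the removable sets.

Not even a point is removable for Lipschitz solutions, since $\int_0^{|x|}(1+s^n)^{1/n}\,ds$ has Monge-Amp\`ere measure $dx+|B_1|\delta_0$. The first class of interest is therefore $C^1(\Omega)$.

For $1\le k\le n$, a \emph{DC surface of codimension $k$} is a set which in some orthonormal coordinates is the graph of a map $F:\R^{n-k}\to\R^k$, each of whose components is a difference of two Lipschitz convex functions. When $k=n$ this means a point. We say that a set is \emph{$k$-thin} if countably many such surfaces cover it. Our main result is the following.

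\begin{thm}\label{Main}
The set $E$ is removable for $C^1(\Omega)$ if and only if it is $1$-thin.
\end{thm}

Thus $C^{1,1}$ hypersurfaces and boundaries of convex sets are removable. On the other hand, we exhibit non-removable compact sets of Hausdorff dimension zero, and non-removable $C^{1,\beta}$ hypersurfaces for every $\beta<1$. This is quite different from the Laplace equation, for which all closed sets of finite $\Hm^{n-1}$ measure are removable for $C^1$ solutions.

The study of this problem goes back to J\"orgens \cite{J}. He proved that an isolated singularity of a solution to $\det D^2u=1$ in the plane is removable if $u$ is $C^1$ along a curve through the point. This was extended by Beyerstedt \cite{B} and by Schulz and Wang \cite{SW}. Wang and Zhu \cite{WZ} and Car and Pr\"opper \cite{CP} gave sufficient conditions for removing larger sets, such as subsets of regular submanifolds, by comparing with a classical solution of the Dirichlet problem. In the opposite direction, solutions with singular mass on points, segments, skeleta of polytopes and boundaries of convex sets are studied in \cite{JX}, \cite{MR} and \cite{RS}. These sets are all $1$-thin, so such solutions cannot be $C^1$. To our knowledge no characterization of removable sets was known, even for $f=1$ in two dimensions. (For the related question of removability for convexity alone, see \cite{PR}.)

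Thin sets come from a theorem of Zaj\'i\v{c}ek \cite{Z}: a set is $k$-thin if and only if it is contained in $\{x:\dim\partial v(x)\ge k\}$ for some convex function $v$. For this reason they also appear in optimal transport (see \cite{Gi}, \cite{Au}). Theorem \ref{Main} can thus be read as saying that $E$ is removable precisely when some convex function fails to be differentiable at all points of $E$. The same correspondence holds in each codimension:

\begin{thm}\label{General}
Let $1\le k\le n$. The set $E$ is removable for the class of convex functions $u$ on $\Omega$ satisfying
$$\dim\partial u(x)<k\quad\text{for all }x\in\Omega$$
if and only if it is $k$-thin.
\end{thm}

For harmonic functions in H\"older classes, removability is decided by Hausdorff measure (see \cite{Ca}). Our last result identifies the critical Hausdorff measure for \eqref{MA}.

\begin{thm}\label{Holder}
Let $0<\alpha<1$. If $\Hm^{n\alpha}(E)=0$, then $E$ is removable for $C^{1,\alpha}_{loc}(\Omega)$. There is a compact subset $E$ of a cube $\Omega$, with $0<\Hm^{n\alpha}(E)<\infty$, that is not removable for $C^{1,\alpha}_{loc}(\Omega)$ when $f=1$.
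\end{thm}

When $n=2$ and $f$ is smooth, Alexandrov solutions are smooth, so these are theorems about classical solutions. When $n\ge3$, the solutions we construct for Theorems \ref{Main} and \ref{General} may have Pogorelov-type singularities outside $E$; see Remark \ref{Classical}.

In Section \ref{Prelims} we collect some facts about Monge-Amp\`ere measures and an obstacle problem. Section \ref{Proofs} contains the proofs of Theorems \ref{Main} and \ref{General}. In Section \ref{Examples} we give the examples mentioned above, and in Section \ref{HolderSection} we prove Theorem \ref{Holder}.

\section{Preliminaries}\label{Prelims}

For a convex function $v$ we write $\partial v(x)$ for the set of its subgradients at $x$, and $Mv(A)=|\partial v(A)|$ for its Monge-Amp\`ere measure. These notions are local. We say that $v$ \emph{solves} \eqref{MA} in an open set if it is locally convex and $Mv=f\,dx$ there. It is a \emph{subsolution} if instead $Mv\ge f\,dx$.

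We use the following standard facts (see \cite[Chapter 2]{F}). The measure $Mv$ is Radon and is weakly continuous under locally uniform convergence. We have $M(v+\varphi)\ge Mv$ for convex $\varphi$. The comparison principle holds, and the Dirichlet problem for \eqref{MA} in a ball with continuous boundary data has a unique solution. It is also clear that for convex $v$ and $\varphi$,
\begin{equation}\label{Touch}
v\le\varphi\text{ near }x\ \text{ and }\ v(x)=\varphi(x)\quad\Longrightarrow\quad\partial v(x)\subset\partial\varphi(x).
\end{equation}

The absolutely continuous part of $Mv$ has density $\det D^2v$, where $D^2v$ is the almost everywhere defined Alexandrov Hessian (see \cite[Section 4]{Mc}). Hence a convex function is a subsolution if and only if $\det D^2v\ge f$ almost everywhere. It follows that the maximum of two subsolutions is a subsolution. By the concavity of $\det^{1/n}$, so is their average.

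We need the following combination of Caffarelli's localization and $C^{1,\alpha}$ theorems (\cite{C1}, \cite{C3}; see also \cite[Chapter 4]{F}).

\begin{thm}\label{Caffarelli}
Let $v$ solve \eqref{MA} in an open ball, and let $\ell$ be a supporting affine function of $v$. If a point $x$ of the ball is an extreme point of $\{v=\ell\}$, then $\{v=\ell\}=\{x\}$ and $v$ is $C^1$ near $x$.
\end{thm}

The next lemma is a version of the obstacle problem in \cite[Proposition 2.1]{MR}.

\begin{lem}\label{Obstacle}
Let $O$ be open and convex, let $\psi\in C(O)$, and assume that the class $\mathcal A$ of subsolutions $v\le\psi$ in $O$ is nonempty. Then $u=\sup_{\mathcal A}v$ belongs to $\mathcal A$ and solves \eqref{MA} in $\{u<\psi\}$. It also solves \eqref{MA} in every open set where $\psi$ is locally convex with $M\psi=0$.
\end{lem}

\begin{proof}
Since $\mathcal A$ is closed under maxima, $u$ is the locally uniform limit of an increasing sequence in $\mathcal A$. Thus $u\in\mathcal A$.

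Each point of $\{u<\psi\}$ is the center of a ball $B\subset\subset O$ with $\max_{\overline B}u<\min_{\overline B}\psi$. Let $\tilde u$ solve \eqref{MA} in $B$ and equal $u$ outside $B$. Then $u\le\tilde u\le\psi$. We check that $\tilde u$ has a supporting plane at every $x\in O$. If $x\notin B$, any supporting plane of $u$ will do. If $x\in B$, let $\ell$ support $\tilde u|_B$ at $x$. The convex function $u-\ell$ is nonpositive at $x$ and nonnegative on $\partial B$, so it is nonnegative outside $B$, and $\ell\le\tilde u$ in $O$. Hence $\tilde u$ is convex. As $\det D^2\tilde u\ge f$ almost everywhere, $\tilde u\in\mathcal A$, and so $\tilde u=u$.

In an open set where $M\psi=0$, \eqref{Touch} shows that $Mu$ vanishes on $\{u=\psi\}$. Since $Mu\ge f\,dx$, the two measures agree there too.
\end{proof}

Finally, we record a criterion for convexity across $E$.

\begin{lem}\label{Convex}
Let $u\in C^1(\Omega)$ be locally convex in $\Omega\setminus E$. Assume either that $E$ is $1$-thin, or that $u\in C^{1,\alpha}_{loc}(\Omega)$ and $\Hm^{n-1+\alpha}(E)=0$. Then $u$ is convex.
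\end{lem}

\begin{proof}
Fix a direction $e$. By Eilenberg's inequality \cite[2.10.25]{Fe}, almost every line $l$ parallel to $e$ meets $E$ in a countable set in the first case, and in an $\Hm^\alpha$-null set in the second. In both cases $u_e(E\cap l)$ has measure zero.

Identify such a line with $\R$, and suppose that $u_e(a)>u_e(b)$ for some $a<b$. Choose $\gamma\notin u_e(E\cap l)$ strictly between these values, and let $s$ be the last point of $[a,b]$ at which $u_e\ge\gamma$. Then $s<b$ and $u_e(s)=\gamma$, so $s\notin E$. Thus $u_e$ is nondecreasing near $s$, which contradicts the choice of $s$. So $u$ is convex on almost every line parallel to $e$, and by continuity on all of them.
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{General}}\label{Proofs}

Fix $1\le k\le n$ and put $m=n-k$. We write points of $\R^m\times\R^k$ as $x=(z,w)$ and slopes as $y=(p,t)$, and we set $\pi(p,t)=t$.

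We first describe the argument. To remove a DC surface, we cut the image of the surface under $\partial u$ into the slices $\{t=\text{const}\}$. Each slice consists of supporting slopes of a function of $m$ variables. These functions depend on $t$ and are not convex, but after adding suitable convex functions they all become the same convex function $H$. The single locally finite measure $MH$ then controls all the slices. Adding a convex function and comparing Monge-Amp\`ere masses in different dimensions is a technique used by Mooney \cite[Section 3]{M}, who bounds the full mass from below by the mass of a restriction. Here we need a bound in the other direction.

\begin{lem}\label{Slicing}
Assume $k<n$. Let $u:\R^n\to\R$ be convex and Lipschitz, and let $\Phi(z)=(z,F(z))$ parametrize a DC surface of codimension $k$. There is a convex function $H:\R^m\to\R$ such that for every compact $Z\subset\R^m$,
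$$Mu(\Phi(Z))\le\int_Z\big|\pi\big(\partial u(\Phi(z))\big)\big|\,dMH(z),$$
where the integrand is a $k$-dimensional Lebesgue measure.
\end{lem}

For the converse we must produce a solution from the sole information that $E$ is not thin. We begin with the homogeneous equation. By duality, we then need a convex function whose slopes lie in $E$ and which is not affine on any $k$-dimensional convex set. The main point is a dichotomy for finite sets of slopes (Lemma \ref{Finite} below), which comes from the Knaster-Kuratowski-Mazurkiewicz lemma.

\begin{lem}\label{Homogeneous}
Let $K\subset\R^n$ be compact and nonempty. Assume that no nonempty relatively open subset of $K$ lies in a DC surface of codimension $k$. Then there is a convex function $U:\R^n\to\R$ such that
\begin{equation}\label{UProps}
\lim_{|x|\to\infty}U(x)=\infty,\qquad MU(\R^n\setminus K)=0,\qquad\dim\partial U(x)<k\ \text{ for all }x.
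\end{equation}
\end{lem}

We then restore the right hand side by using a multiple of $U$ as an obstacle.

\begin{lem}\label{Inhomogeneous}
Let $K\subset\Omega$ be compact, and let $U$ be a convex function satisfying \eqref{UProps}. Then there is a convex function $u$ on $\Omega$ that solves \eqref{MA} in $\Omega\setminus K$ but not in $\Omega$, and has $\dim\partial u(x)<k$ for all $x\in\Omega$.
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{General}:}]
Assume that $E$ is $k$-thin, and that $u$ belongs to the given class and solves \eqref{MA} in $\Omega\setminus E$. Since $|E|=0$, we must show that $Mu(E)=0$. If $k=n$, then $E$ is countable and $Mu$ has no atoms. If $k<n$, then $E$ is a countable union of compact sets of the form $\Phi(Z)$. Near each of them $u$ agrees with a Lipschitz convex function on $\R^n$, namely the supremum of its supporting planes over a compact neighborhood. The integrand in Lemma \ref{Slicing} vanishes because $\dim\partial u<k$, so $Mu(\Phi(Z))=0$.

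Now assume that $E$ is not $k$-thin. Then some compact $E_0\subset E$ is not $k$-thin. Remove from $E_0$ all open balls $B$ for which $E_0\cap B$ is $k$-thin, and call the remaining compact set $K$. Countably many of these balls have the same union, so $E_0\setminus K$ is $k$-thin and $K\neq\emptyset$. If $K\cap B$ lies in a DC surface of codimension $k$ for some open ball $B$, then $E_0\cap B$ is $k$-thin, and hence $K\cap B=\emptyset$. Lemmas \ref{Homogeneous} and \ref{Inhomogeneous} therefore apply to $K$, and show that $E$ is not removable.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}:}]
A convex function with $\dim\partial u=0$ everywhere is $C^1$. So if $E$ is not $1$-thin, Theorem \ref{General} shows that it is not removable. If $E$ is $1$-thin, then any $u\in C^1(\Omega)$ solving \eqref{MA} in $\Omega\setminus E$ is convex by Lemma \ref{Convex}, and Theorem \ref{General} applies again.
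\end{proof}

It remains to prove the three lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{Slicing}:}]
Let $L$ be the Lipschitz constant of $u$. Write $F_i=g_i-h_i$ with $g_i,h_i$ convex, and put $G=\sum_i(g_i+h_i)$. For $|t|\le L$ the function
$$G_t=t\cdot F+LG=\sum_{i=1}^k\big[(L+t_i)g_i+(L-t_i)h_i\big]$$
is convex. Define
$$H=u\circ\Phi+LG.$$
Since $u$ is a supremum of affine functions $p\cdot z+t\cdot w-c$ with $|t|\le L$, the function $H$ is a supremum of the convex functions $p\cdot z+G_t(z)-c$. Hence $H$ is convex.

Fix $t$ with $|t|\le L$, and consider the compact sets
$$P_t=\{p:(p,t)\in\partial u(\Phi(Z))\},\qquad Z_t=\{z\in Z:t\in\pi(\partial u(\Phi(z)))\}.$$
We claim that
\begin{equation}\label{SliceBound}
|P_t|\le MH(Z_t).
\end{equation}
We may assume that these sets are nonempty. Note that $H-G_t=u\circ\Phi-t\cdot F$. So if $z_0\in Z$ and $(p,t)\in\partial u(\Phi(z_0))$, then
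$$(H-G_t)(z)\ge(H-G_t)(z_0)+p\cdot(z-z_0)\quad\text{for all }z\in\R^m.$$
Let $\varphi$ be the supremum of the affine functions on the right, over all such $z_0$ and $p$. Then $\varphi$ is convex, $P_t\subset\partial\varphi(Z_t)$, and $\varphi+G_t\le H$ with equality on $Z_t$. By \eqref{Touch},
$$|P_t|\le M\varphi(Z_t)\le M(\varphi+G_t)(Z_t)\le MH(Z_t),$$
which is \eqref{SliceBound}.

The set $\{(z,t):z\in Z_t\}$ is compact. Applying Fubini's theorem twice gives
$$Mu(\Phi(Z))=\int|P_t|\,dt\le\int MH(Z_t)\,dt=\int_Z\big|\pi\big(\partial u(\Phi(z))\big)\big|\,dMH(z).\qedhere$$
\end{proof}

For Lemma \ref{Homogeneous} we need some notation. Let $D=\overline{B_1}$. Given a nonempty finite set $Y\subset\R^n$ and weights $c:Y\to\R$, put
$$v_{Y,c}(y)=\max_{x\in Y}\,\big(x\cdot y-c(x)\big),\qquad y\in D.$$
The \emph{cell} of $x\in Y$ is the set of $y\in D$ at which $x$ attains this maximum. Adding a constant to $c$ does not change the cells.

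A \emph{test} $\tau$ consists of a choice of $k$ of the $n$ coordinates, which we relabel as the last $k$, together with affinely independent rational points $t_0,\dots,t_k$ in the open unit ball of $\R^k$. There are countably many tests. We set
$$D_j=\{y\in D:\pi(y)=t_j\},\qquad0\le j\le k,$$
and we say that $x\in Y$ \emph{crosses} $\tau$ if its cell meets every $D_j$.

\begin{lem}\label{Finite}
Let $\tau$ be a test, and assume that $P\subset\R^n$ lies in no DC surface of codimension $k$. Then there are a nonempty finite set $Y\subset P$ and weights $c$ for which no point of $Y$ crosses $\tau$.
\end{lem}

\begin{proof}
Suppose to the contrary that for all $Y\subset P$ and all $c$, some point crosses.

\textbf{Step 1:} For each $Y\subset P$ there are weights for which \emph{every} point crosses.

The argument is the one used to find envy-free divisions (compare \cite{Su}). Let $N=\#Y$, $\rho=\max_Y|x|$ and $R=2N\rho+1$. To each point $s$ of the simplex
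$$\Delta=\Big\{s\in\R^Y:s_x\ge0,\ \sum_xs_x=1\Big\}$$
assign the weights $c(x)=-Rs_x$. Let $\Delta_x$ be the set of $s$ for which $x$ crosses. These sets are closed because the $D_j$ are compact, and by assumption they cover $\Delta$.

Suppose that $s_x=0$, and pick $\bar x$ with $s_{\bar x}\ge1/N$. For every $y\in D$ we have
$$\bar x\cdot y+Rs_{\bar x}>\rho\ge x\cdot y,$$
so the cell of $x$ is empty and $s\notin\Delta_x$. Hence each face of $\Delta$ is covered by the sets $\Delta_x$ that correspond to its vertices. The Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM} states that closed sets with this property have a common point. This completes Step 1.

\textbf{Step 2:} The set $P$ lies in a DC surface.

Take $Y$ and the weights from Step 1. In the spirit of \cite{Z}, consider the partial Legendre transforms
$$\varphi_j(z)=\max_{(p,t_j)\in D_j}\big(p\cdot z-v_{Y,c}(p,t_j)\big),\qquad0\le j\le k.$$
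They are convex and $1$-Lipschitz on $\R^m$. For $x=(z,w)\in Y$ we have $v_{Y,c}(p,t_j)\ge p\cdot z+t_j\cdot w-c(x)$ on $D_j$, and equality holds somewhere because $x$ crosses. Thus $\varphi_j(z)=c(x)-t_j\cdot w$, and so
\begin{equation}\label{Graph}
(t_j-t_0)\cdot w=\varphi_0(z)-\varphi_j(z),\qquad1\le j\le k.
\end{equation}

Let $x_1,x_2,\dots$ be dense in $P$. Apply this to $Y=\{x_1,\dots,x_N\}$, normalizing the weights by $c(x_1)=0$. Then $\varphi_j(z_1)=-t_j\cdot w_1$ does not depend on $N$. By the Arzel\`a-Ascoli theorem we obtain $1$-Lipschitz convex functions $\varphi_j$ for which \eqref{Graph} holds at every $x_i$, and hence on $P$. The vectors $t_j-t_0$ form a basis of $\R^k$, so \eqref{Graph} defines a DC surface of codimension $k$. This contradicts the hypothesis on $P$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Homogeneous}:}]
Let $\mathcal X$ be the closure in $C(D)$ of the set of functions $v_{Y,c}$ with $Y\subset K$. It is a nonempty complete metric space of convex functions. For a test $\tau$, let $\mathcal X_\tau$ consist of those $v\in\mathcal X$ for which there are points $y_j\in D_j$ satisfying
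\begin{equation}\label{Affine}
v(\bar y)=\frac1{k+1}\sum_{j=0}^kv(y_j),\qquad\text{where }\bar y=\frac1{k+1}\sum_{j=0}^ky_j.
\end{equation}
By compactness $\mathcal X_\tau$ is closed. We claim that it has empty interior.

It suffices to approximate a function $v=\max_{1\le i\le N}(x_i\cdot y-b_i)$, with $x_i\in K$, by functions outside $\mathcal X_\tau$. Fix $\delta>0$. For each $i$, Lemma \ref{Finite} gives a finite set $Y_i\subset K\cap B_\delta(x_i)$ and weights $c_i$ for which no point of $Y_i$ crosses $\tau$. Let $v_i=v_{Y_i,c_i}$, and add a constant to $c_i$ so that $v_i(0)=-b_i$. Since $v_i-x_i\cdot y$ is $\delta$-Lipschitz, the function
$$\tilde v=\max_iv_i\in\mathcal X$$
satisfies $|\tilde v-v|\le\delta$ on $D$.

Suppose that $\tilde v$ satisfies \eqref{Affine}. Choose $i$ and $x\in Y_i$ such that $\ell(y)=x\cdot y-c_i(x)$ equals $\tilde v$ at $\bar y$. Since $\ell\le v_i\le\tilde v$, \eqref{Affine} forces $\ell(y_j)=v_i(y_j)=\tilde v(y_j)$ for every $j$. Then $x$ crosses $\tau$ for $(Y_i,c_i)$, which is impossible. This proves the claim.

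By Baire's theorem there is some $v\in\mathcal X$ that belongs to no $\mathcal X_\tau$. This function is not affine on any convex set $C\subset D$ of dimension at least $k$. Indeed, the projection of such a set to some coordinate $k$-plane has nonempty interior. That interior contains the points $t_0,\dots,t_k$ of a test, and their preimages in $C$ would satisfy \eqref{Affine}.

Now define
$$U(x)=\max_{y\in D}\,\big(x\cdot y-v(y)\big),\qquad x\in\R^n.$$
Clearly $U(x)\ge|x|-\max_Dv$. The set $\partial U(x)$ is the set of maximizers, so it is a convex subset of $D$ on which $v$ is affine. Hence $\dim\partial U(x)<k$.

At each $y\in D$, every $v_{Y,c}$ with $Y\subset K$ has a supporting plane with slope in $K$. Since $K$ is compact, so does $v$. This says that $\partial U(K)=D=\partial U(\R^n)$. Therefore $MU(K)=MU(\R^n)<\infty$, and $MU(\R^n\setminus K)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Inhomogeneous}:}]
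Subtract a constant from $U$ so that $U(0)=-1$. Choose a ball $B=B_R\supset\overline\Omega$ with $\{U\le0\}\subset\subset B$, and extend $f$ by $\lambda$ to $B$. Let $q$ solve \eqref{MA} in $B$ with zero boundary values. Fix $a>|q(0)|$ and set
$$\psi=\min(aU,0).$$
For $C$ large, $C(|x|^2-R^2)$ is a subsolution below $\psi$. Let $u$ be the function given by Lemma \ref{Obstacle} with $O=B$. Since $C(|x|^2-R^2)\le u\le0$, it extends continuously by zero to $\partial B$. We also have $u(0)\le-a$, so $u<0$ in $B$ by convexity.

The contact set $\{u=\psi\}$ is thus contained in $\{U<0\}$, where $\psi=aU$. By Lemma \ref{Obstacle}, $u$ solves \eqref{MA} in $B\setminus K$. It does not solve \eqref{MA} in $B$, because $u(0)<q(0)$. As $K\subset\Omega$, it does not solve \eqref{MA} in $\Omega$ either.

It remains to bound the subdifferentials. On the contact set, \eqref{Touch} gives $\partial u\subset a\,\partial U$, and so $\dim\partial u<k$ there. Suppose that $\dim\partial u(x)\ge k$ for some $x\in B$. Take $y$ in the relative interior of $\partial u(x)$, let $\ell$ be the supporting plane at $x$ of slope $y$, and put
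$$W=\{\xi\in\overline B:u(\xi)=\ell(\xi)\}.$$
The compact convex set $W$ has an extreme point $\xi\in B$. Otherwise $x$ would be a convex combination of points of $W\cap\partial B$, and we would get $u(x)=0$.

On $\partial u(x)$, the linear function $y'\mapsto y'\cdot(\xi-x)$ is at most $u(\xi)-u(x)$, with equality at the relative interior point $y$. It is therefore constant on $\partial u(x)$, which means that $\partial u(x)\subset\partial u(\xi)$. Hence $\dim\partial u(\xi)\ge k$, and $\xi$ is not a contact point. But then $u$ solves \eqref{MA} near $\xi$, and Theorem \ref{Caffarelli} shows that $u$ is differentiable at $\xi$. This is a contradiction.
\end{proof}

\begin{rem}
The sufficiency in Theorems \ref{Main} and \ref{General} uses only that the right hand side is absolutely continuous. It therefore holds for all equations $\det D^2u=g(x,u,Du)$ with $g\ge0$ continuous, including the prescribed Gauss curvature equation.
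\end{rem}

\section{Examples}\label{Examples}

In this section we show that neither small dimension nor $C^{1,\beta}$ smoothness makes a set removable for $C^1$ solutions. In each example $\Omega$ is a large ball.

\textbf{A set of dimension zero:} Let $C\subset[0,1]$ be the support of a nonatomic probability measure, with distribution function $\theta$. The function
\begin{equation}\label{Product}
U_0(x)=\sum_{i=1}^n\int_0^{x_i}\theta(s)\,ds
\end{equation}
is convex, Lipschitz and $C^1$, and $\nabla U_0(C^n)=[0,1]^n$. By Lemma \ref{Slicing}, $MU_0$ vanishes on $1$-thin sets. So $C^n$ is not $1$-thin, and it is not removable. If $C$ is a Cantor set of upper box dimension zero, then $C^n$ has Hausdorff dimension zero.

\textbf{A $C^{1,\beta}$ hypersurface:} For $0<\beta<1$ let
$$\gamma(s)=\sum_{j\ge0}2^{-j(1+\beta)}\cos(2^js)\in C^{1,\beta}(\R).$$
There is no point $s$ at which
\begin{equation}\label{Quadratic}
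\gamma(s+h)-\gamma(s)-\gamma'(s)h=O(h^2).
\end{equation}
To see this, take a Schwartz function $\eta$ whose Fourier transform is supported in $(1/2,2)$ and does not vanish at $1$. The integral $\int\gamma(s+2^{-j}r)\eta(r)\,dr$ has modulus $c\,2^{-j(1+\beta)}$ with $c>0$, whereas \eqref{Quadratic} would make it $O(4^{-j})$.

Let $\Gamma\subset\R^2$ be the graph of $\gamma$ over $[0,1]$. If $\Gamma$ were $1$-thin, then by Baire's theorem one of its subarcs would be a piece of a DC graph. A difference of convex functions has a second order expansion almost everywhere. At some point the subarc would thus be touched by discs from both sides, giving \eqref{Quadratic}. Hence $\Gamma$ is not removable.

For $f=1$, the resulting $C^1$ solution $u$ is smooth off $\Gamma$. In $\R^n$, the function
$$u(x_1,x_2)+\tfrac12\big(x_3^2+\dots+x_n^2\big)$$
is then a $C^1$ convex function that solves $\det D^2u=1$ classically off $\Gamma\times\R^{n-2}$, and whose Monge-Amp\`ere measure charges this hypersurface.

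\begin{rem}\label{Classical}
The function built in Lemma \ref{Inhomogeneous} satisfies $\det D^2u\ge\lambda$ in all of $\Omega$. By \cite[Theorem 1.1]{M}, it is strictly convex outside an $\Hm^{n-1}$-null set. When $f$ is smooth, Caffarelli's theory (\cite{C1}, \cite{C2}) then shows that $u$ is smooth in $\Omega\setminus E$ away from a relatively closed $\Hm^{n-1}$-null set. This set is empty if $n=2$. For $n\ge3$, we do not decide whether more sets become removable if the solution is required to be smooth in all of $\Omega\setminus E$.
\end{rem}

\section{$C^{1,\alpha}$ Solutions}\label{HolderSection}

Sufficiency in Theorem \ref{Holder} is a direct covering estimate. For optimality we use the obstacle problem again, together with a translation argument of the type used by Bedford and Taylor \cite{BT}.

\begin{proof}[\textbf{Proof of Theorem \ref{Holder}:}]
Assume that $\Hm^{n\alpha}(E)=0$, and that $u\in C^{1,\alpha}_{loc}(\Omega)$ solves \eqref{MA} in $\Omega\setminus E$. Since $n\alpha\le n-1+\alpha$, Lemma \ref{Convex} shows that $u$ is convex. Locally, $\nabla u$ maps a set of diameter $r$ into a set of volume at most $Cr^{n\alpha}$. Hence $Mu(E)=0=|E|$, and $u$ solves \eqref{MA} in $\Omega$.

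We turn to the example. Let $C\subset[0,1]$ be the self-similar Cantor set with two pieces of ratio $2^{-1/\alpha}$, and let $\theta\in C^\alpha(\R)$ be its Cantor function. Put $E=C^n$ and $\Omega=(-1,2)^n$. Then $0<\Hm^{n\alpha}(E)<\infty$. With $U_0$ as in \eqref{Product}, define
$$U(x)=U_0(x)+\sum_{i=1}^n\operatorname{dist}(x_i,[-1,2])^2.$$
In $\Omega$ we have $\nabla U=(\theta(x_1),\dots,\theta(x_n))$, and $\theta$ takes only countably many values outside $C$. Thus
$$MU(\Omega\setminus E)=0,\qquad MU(\Omega)=1.$$
Moreover, $U\ge\frac12|x|^2-4n$ on $\R^n$, and for some constant $C_0$,
\begin{equation}\label{SecondDiff}
\tfrac12\big(U(x+h)+U(x-h)\big)\le U(x)+C_0|h|^{1+\alpha},\qquad x\in\R^n,\ |h|\le1.
\end{equation}

For $0<\epsilon<1$, the function $(1-\epsilon)U+\epsilon(\frac12|x|^2-4n)$ lies below $U$ and is a subsolution for the right hand side $\epsilon^n$. Let $u_\epsilon$ be given by Lemma \ref{Obstacle} with $O=\R^n$, $\psi=U$ and this right hand side. Then $\det D^2u_\epsilon=\epsilon^n$ in $\Omega\setminus E$, and $u_\epsilon\to U$ locally uniformly as $\epsilon\to0$. By weak continuity,
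$$\liminf_{\epsilon\to0}Mu_\epsilon(\Omega)\ge MU(\Omega)=1.$$
So for $\epsilon$ small we have $Mu_\epsilon(\Omega)>\epsilon^n|\Omega|$. The function $u_\epsilon/\epsilon$ then solves $\det D^2u=1$ in $\Omega\setminus E$ but not in $\Omega$.

Finally, for $|h|\le1$ the function
$$\tfrac12\big(u_\epsilon(x+h)+u_\epsilon(x-h)\big)-C_0|h|^{1+\alpha}$$
is a subsolution, and it lies below $U$ by \eqref{SecondDiff}. It therefore lies below $u_\epsilon$. For any $y\in\partial u_\epsilon(x)$ we conclude that
$$0\le u_\epsilon(x+h)-u_\epsilon(x)-y\cdot h\le2C_0|h|^{1+\alpha},$$
which gives $u_\epsilon\in C^{1,\alpha}_{loc}(\R^n)$.
\end{proof}

\begin{rem}
For $\alpha>1-2/n$ this example is smooth in $\Omega\setminus E$. Indeed, a $C^{1,\alpha}$ convex function that is affine on a segment has sections of height $h$ with volume at least $ch^{(n-1)/(1+\alpha)}$. For these $\alpha$, this contradicts the upper bound $Ch^{n/2}$ of \cite[Lemma 2.2]{M}. So the example is strictly convex, and Caffarelli's theory applies.
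\end{rem}

\begin{rem}
The condition $\Hm^{n\alpha}(E)=0$ is optimal among conditions on Hausdorff measure, but it is not necessary for removability. If $\alpha<1-1/n$, a piece of a hyperplane has infinite $\Hm^{n\alpha}$ measure, and it is removable by Theorem \ref{Main}.
\end{rem}

\frenchspacing
\begin{thebibliography}{KKM}

\bibitem[Au]{Au} A. Aussedat, Locality of centred tangent cones in the Wasserstein space, arXiv:2508.10837.

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation, \emph{Invent. Math.} 37 (1976), 1--44.

\bibitem[B]{B} R. Beyerstedt, Removable singularities of solutions to elliptic Monge-Amp\`ere equations, \emph{Math. Z.} 208 (1991), 363--373.

\bibitem[C1]{C1} L. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, \emph{Ann. of Math.} 131 (1990), 129--134.

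\bibitem[C2]{C2} L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation, \emph{Ann. of Math.} 131 (1990), 135--150.

\bibitem[C3]{C3} L. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 44 (1991), 965--969.

\bibitem[CP]{CP} H. Car and R. Pr\"opper, Removable singularities of $m$-Hessian equations, arXiv:1607.02285.

\bibitem[Ca]{Ca} L. Carleson, \emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem[Fe]{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[F]{F} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem[Gi]{Gi} N. Gigli, On the inverse implication of Brenier-McCann theorems and the structure of $(\mathcal P_2(M),W_2)$, \emph{Methods Appl. Anal.} 18 (2011), 127--158.

\bibitem[JX]{JX} T. Jin and J. Xiong, Solutions of some Monge-Amp\`ere equations with isolated and line singularities, \emph{Adv. Math.} 289 (2016), 114--141.

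\bibitem[J]{J} K. J\"orgens, Harmonische Abbildungen und die Differentialgleichung $rt-s^2=1$, \emph{Math. Ann.} 129 (1955), 330--344.

\bibitem[KKM]{KKM} B. Knaster, C. Kuratowski and S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, \emph{Fund. Math.} 14 (1929), 132--137.

\bibitem[Mc]{Mc} R. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem[M]{M} C. Mooney, Partial regularity for singular solutions to the Monge-Amp\`ere equation, \emph{Comm. Pure Appl. Math.} 68 (2015), 1066--1084.

\bibitem[MR]{MR} C. Mooney and A. Rakshit, Singular structures in solutions to the Monge-Amp\`ere equation with point masses, arXiv:2204.11365.

\bibitem[PR]{PR} D. Pokorn\'y and M. Rmoutil, On removable sets for convex functions, arXiv:1309.1304.

\bibitem[RS]{RS} A. Rakshit and A. Sen, Solutions to Monge-Amp\`ere equations with low codimensional singularities, arXiv:2605.19142.

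\bibitem[SW]{SW} F. Schulz and L. Wang, Isolated singularities of Monge-Amp\`ere equations, \emph{Proc. Amer. Math. Soc.} 123 (1995), 3705--3708.

\bibitem[Su]{Su} F. E. Su, Rental harmony: Sperner's lemma in fair division, \emph{Amer. Math. Monthly} 106 (1999), 930--942.

\bibitem[WZ]{WZ} L. Wang and N. Zhu, Removable singular sets of fully nonlinear elliptic equations, \emph{Electron. J. Differential Equations} 1999, No. 4, 1--5.

\bibitem[Z]{Z} L. Zaj\'i\v{c}ek, On the differentiation of convex functions in finite and infinite dimensional spaces, \emph{Czechoslovak Math. J.} 29 (1979), 340--348.

\end{thebibliography}

\end{document}
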